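# Critical Spillway Preheating

Claude

*Autonomous unpublished manuscript*

**Abstract.** In spillway preheating, the resonantly produced daughter of the inflaton decays to fermions. The energy fraction left in the inflaton falls as a power of the mass ratio $q_0$, and simulations have brought it down to $10^{-4}$. We show that the same equations have a regime with no power-law floor. When the backreaction parameter $b$ approaches one, the friction on the daughter captures the fields in a valley of the potential. The heavy mode is emptied there before it turns into the inflaton. For small coherent daughter seeds and large $q_0$, we prove that the transfer to radiation is complete at $b=1$, and that the remnant is exponentially small as $b\to1$. For slow expansion the bound is $e^{-c/(1-b)}$, and it holds on an open set of inhomogeneous lattice data that does not shrink as $b\to 1$. For random seeds and many daughter species, a leading-order solution gives a remnant of order $q_0^{-10}$.

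## 1 Introduction

Preheating moves the energy of the oscillating inflaton into other fields very quickly [1, 2], but it seldom finishes the job. Whatever survives in a massive inflaton redshifts as matter, and it dominates again unless perturbative decays remove it first. The size of this remnant decides whether preheating can lead directly to a hot big bang.

The smallest remnant we know of in a preheating simulation comes from the spillway scenario of Fan, Lozanov and Lu [3], which builds on earlier work with decaying daughters [4, 5]. They found an inverse power law in $q_0$, reaching $10^{-4}$ at $q_0=2000$. The wider scan of Mansfield, Fan and Lu [6] reports the same order of magnitude. Ref. [3] leaves open what the maximum efficiency is, and whether the scenario can complete the transition. We address both points by asking: *must the spillway stop when the resonance does?*

We find that it need not. The inflaton oscillates only because it keeps coming back from the tachyonic side of the potential. Near the stability boundary $b=1$, the friction that drains the daughter can prevent this return. The fields are caught in a valley and creep to the origin without oscillating. We call this *critical spillway preheating*. It uses no new field or coupling, and at fixed large $q_0$ it makes the remnant as small as we like.

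Several ingredients have appeared before. Amin, Fan, Lozanov and Reece [7] identified the flat direction at $b=1$ and noted that it changes the dynamics, but they did not simulate daughter decays. Dissipative slow motion is the basis of warm inflation [8]. A heavy field that follows a slowly moving minimum is known to be only weakly excited [9]. Scattering with a thermal plasma can also erase a condensate [10], an effect we do not use. The new results here are the capture of the inflaton by the spillway and the bounds on the remnant that follow from it.

Our theorems concern the classical equations of Refs. [3, 6], started from a nearly coherent daughter seed. The simulations there used random seeds, which we treat only for many daughter species and only at leading order.

Sec. 2 reviews the spillway and the flat direction. Sec. 3 sets up the equations and explains the mechanism. Sec. 4 states and proves the results, and then discusses parameters and random seeds. We conclude in Sec. 5.

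## 2 The spillway and the flat direction

### 2.1 Spillway preheating

The model of Ref. [3] contains an inflaton $\phi$, a daughter scalar $\chi$ and fermions $\psi$:

$$
V=\frac12m^2\phi^2+\frac{M^2}{2f}\phi\chi^2+\frac\lambda4\chi^4+y\chi\bar\psi\psi,\qquad q_0=\frac{M^2}{m^2},\qquad b=\frac{M^4}{2\lambda m^2f^2}. \tag{2.1}
$$

The inflaton starts from rest at $\phi=f$. Decays of $\chi$ are described by a friction term $\Gamma_\chi\dot\chi$ that feeds a homogeneous radiation fluid. The width is $\Gamma_\chi=y^2m_\chi/8\pi$, with $m_\chi^2=M^2\phi/f$ for $\phi>0$ and $m_\chi^2=2M^2|\phi|/f$ for $\phi<0$.

Tachyonic resonance ends when the amplitude falls to about $f/q_0$. This led Ref. [3] to the estimate $(\rho_\phi/\rho_{\rm tot})_{\min}\sim q_0^{-2}$.

### 2.2 The flat direction

As in Ref. [7], the scalar potential can be written as

$$
\frac{m^2}{2}\Big(\phi+\frac{M^2\chi^2}{2m^2f}\Big)^2+\frac\lambda4(1-b)\chi^4 . \tag{2.2}
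$$

The first term vanishes on a parabola, which we call the valley. The valley is flat at $b=1$, and for $b<1$ it slopes toward the origin.

## 3 Model and approach

We measure time and length in units of $1/m$, and energy density in units of $4m^2f^2/q_0^2$. Define

$$
u=\frac{q_0\phi}{2f},\quad v=\frac{q_0\chi}{2f},\quad w=u+v^2,\quad A=\frac{q_0}2,\quad \alpha=\frac{y^2}{8\pi},\quad \epsilon=\frac{1-b}{b},\quad \zeta=\frac f{M_{\rm pl}} .
$$

The spillway equations, with the normalization of Ref. [6], become

$$
\begin{aligned}
&\ddot u+3H\dot u-a^{-2}\nabla^2u+w=0,\\
&\ddot v+(3H+\Gamma)\dot v-a^{-2}\nabla^2v+2vw+2\epsilon v^3=0,\\
&\dot\rho_\psi+4H\rho_\psi=\langle\Gamma\dot v^2\rangle,\qquad 3H^2=(\zeta/A)^2\rho_{\rm tot}.
\end{aligned} \tag{3.1}
$$

Here $\Gamma=\alpha\sqrt{2u}$ for $u>0$ and $\Gamma=2\alpha\sqrt{-u}$ for $u<0$, and brackets denote spatial averages. Initially $u=A$, $\dot u=0$, $\rho_\psi=0$ and $a=1$. The total energy is $\rho_{\rm tot}=E+\rho_\psi$, where

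$$
E=\tfrac12\big\langle\dot u^2+\dot v^2+a^{-2}(|\nabla u|^2+|\nabla v|^2)+w^2+\epsilon v^4\big\rangle .
$$

The inflaton energy is $\rho_\phi=\frac12\langle\dot u^2+a^{-2}|\nabla u|^2+u^2\rangle$.

Both $E$ and $H$ are non-increasing. For the small seeds used below, $H<1/2$ and $3H(0)\le2\zeta$. The pressure never exceeds the energy density, so $\dot H\ge-3H^2$ and

$$
\rho_{\rm tot}(t)\ge\frac{\rho_{\rm tot}(0)}{(1+2\zeta t)^2}. \tag{3.2}
$$

For homogeneous fields, write $p=\dot u$ and $q=\dot v$. Then

$$
\dot p=-w-3Hp,\qquad \dot q=-2vw-(\Gamma+3H)q-2\epsilon v^3,\qquad \dot w=p+2vq. \tag{3.3}
$$

To see the mechanism, linearize these equations at a point $v>0$ of the valley, with $H=\epsilon=0$. The characteristic polynomial is

$$
\Lambda^3+2\alpha v\Lambda^2+(1+4v^2)\Lambda+2\alpha v . \tag{3.4}
$$

By the Routh–Hurwitz criterion, all its roots have negative real part. For small $\alpha$, two of them describe a heavy mode of frequency $\sqrt{1+4v^2}$, whose energy decays at the rate $8\alpha v^3/(1+4v^2)$. This mode is mostly $\chi$ when $v\gg1$, and it is the inflaton when $v\ll1$.

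A small slope makes the fields drift with $\dot v\simeq-\epsilon v^2/\alpha$. During a drift from $v_0$ to the origin, the heavy mode is therefore damped by

$$
\exp\Big[-\int_0^{v_0}\frac{8\alpha v^3}{1+4v^2}\,\frac{\alpha\,dv}{\epsilon v^2}\Big]=(1+4v_0^2)^{-\alpha^2/\epsilon}. \tag{3.5}
$$

This estimate is only a guide. We must still show that the fields reach the valley and stay there, and that the drift does not excite the heavy mode again.

## 4 Results

### 4.1 Complete energy transfer

Fix $0<\alpha\le0.1$, $0\le\zeta\le1$ and $n\ge1$. These ranges include the benchmark $y^2/8\pi=0.1$, $f=M_{\rm pl}$ of Ref. [3].

We call a homogeneous seed $(v,\dot v)|_{t=0}$ *admissible* if its length lies between $A^{-n}$ and $A^{-1}$, and if its evolution at $b=1$ gives $\dot v/v\ge1$ at the first zero of $u$. Such a seed carries a fraction $O(A^{-3})$ of the energy. We show below that every length in this range has an open arc of admissible phases.

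**Theorem 1.** *Let $b=1$ and let $q_0$ be sufficiently large. For every admissible seed, the solution of (3.1) converges to a valley point $(-v_\infty^2,\pm v_\infty)$ with $v_\infty>0$. There are constants $C,\gamma>0$ such that*

$$
1-\rho_\psi/\rho_{\rm tot}\le Ce^{-\gamma t}\qquad\text{for all }t\ge0 .
$$

The equation of state thus tends to $1/3$, and matter domination never returns. At $b=1$ the appropriate measure is $E$, because the potential terms cancel along the valley. For $b<1$ the vacuum is at the origin, and we can use the same measure as Ref. [3].

**Theorem 2.** *Fix $q_0$ as in Theorem 1, and consider either of two cases.*

*(a) Fix $\zeta\in(0,1]$ and an admissible seed. Put $\eta=\sqrt\epsilon$.*

*(b) Fix a finite periodic lattice and a seed admissible for $\zeta=0$. Take any lattice data in a sufficiently small neighborhood of that initial state, chosen independently of $\epsilon$. Let $0\le\zeta\le\epsilon$ and put $\eta=\epsilon$.*

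*There are constants $C,c>0$, independent of $\epsilon$, such that for all sufficiently small $\epsilon>0$,*

$$
\frac{\rho_\phi}{\rho_{\rm tot}}\le C\,\frac{(1+\zeta t)^2}{(\epsilon t)^4}\qquad\text{for}\quad \frac C\epsilon\le t\le e^{c/\eta}. \tag{4.1}
$$

*The same bound holds for $E/\rho_{\rm tot}$. In particular,*

$$
(\rho_\phi/\rho_{\rm tot})_{\min}\le e^{-c/\eta}. \tag{4.2}
$$

In case (a), the valley energy can drive a second period of accelerated expansion, although the proof does not use this. In case (b) the fermions dominate from an $\epsilon$-independent time onward, so the small remnant is not an effect of dilution.

### 4.2 Capture in the valley

We prove Theorem 1. In this subsection $\epsilon=0$, limits refer to $A\to\infty$, and $c,C$ are positive constants independent of $A$. We write

$$
s=-u,\qquad l=q/v,\qquad N=\sqrt{q^2+w^2}.
$$

*Step 1: the inflaton background.* While $|v|\le1$ and $q=O(\sqrt A)$, the daughter and the fluid carry energy $o(A^2)$. On bounded time intervals, $u/A$ and its derivative then converge to the solution of

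$$
\ddot U+3H\dot U+U=0,\qquad 6H^2=\zeta^2(U^2+\dot U^2),\qquad U(0)=1,\quad \dot U(0)=0 .
$$

Let $t_c$ be the first zero of $U$ and $t_m$ its first minimum. Set

$$
J_+=\int_0^{t_c}\sqrt U\,dt,\qquad J_-=\int_{t_c}^{t_m}\sqrt{-U}\,dt .
$$

Write $U=R\cos\theta$, $\dot U=-R\sin\theta$ and $\kappa=\sqrt6\,\zeta/4\le0.6124$. Then

$$
\dot R=-2\kappa R^2\sin^2\theta,\qquad \dot\theta=1-\kappa R\sin2\theta .
$$

Thus $\dot\theta\ge1-\kappa$ in the first quarter turn, and $1\le\dot\theta\le1+\kappa$ in the second. Integrating $d(1/R)/d\theta$ over both gives

$$
\frac1R\le1+\frac{\pi\kappa}2\Big(\frac1{1-\kappa}+1\Big)<4.45 .
$$

Hence $J_-/J_+\ge(1-\kappa)/[(1+\kappa)\sqrt{4.45}]>0.11$. With $\mu=\sqrt{2+\alpha^2}-\alpha>1.31$, we obtain

$$
\mu J_->\sqrt2\,\alpha J_+ . \tag{4.3}
$$

*Step 2: survival of the seed.* While $u\ge0$ we have $p\le0$, and $I=q^2+(2u+1)v^2+v^4$ obeys

$$
\dot I=-2(\Gamma+3H)q^2+2vq+2pv^2 .
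$$

It follows that

$$
-\Big(2\Gamma+6H+1+\frac{2|p|}{2u+1}\Big)I\le\dot I\le I .
$$

The upper bound gives $I=O(1/A)$, so Step 1 applies. The lower bound gives, at the zero of $u$,

$$
\ln\sqrt I\ge-\alpha\sqrt{2A}\,(J_++o(1)). \tag{4.4}
$$

The map from the seed to $(v,q)$ at this zero is continuous, odd and nowhere zero. Turning the seed through an angle $\pi$ therefore sweeps $q/v$ through every value. This proves that admissible arcs exist. By the symmetry $v\to-v$, we may assume $q\ge v>0$ at the zero.

*Step 3: tachyonic growth.* It takes a time $O(1/A)$ for $s$ to reach one. In this time $q$ changes by a factor $1+O(1/A)$, so at its end $\ln v$ also satisfies the bound (4.4). Next,

$$
\dot l=-2w-(\Gamma+3H)l-l^2 . \tag{4.5}
$$

While $v\le1\le s$ we have $w\le0$, so $l$ stays non-negative. In terms of $L=l/\sqrt s$ and $d\tau=\sqrt s\,dt$,

$$
\frac{dL}{d\tau}=2-2\alpha L-L^2-\frac{2v^2}s-\Big(\frac{3H}{\sqrt s}+\frac{\dot s}{2s^{3/2}}\Big)L .
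$$

Once $s/A^{2/3}\to\infty$, the last two terms are negligible and the elapsed $\tau$ diverges. So $L$ tends to the attracting root $\mu$. By (4.3) and (4.4), $v$ reaches one at a time $t_1$ that stays bounded away from $t_m$. In particular $p(t_1)\le-cA$.

We also have $s(t_1)/A^{2/3}\to\infty$. Indeed $\ddot v\le2sv$, so $v$ remains $O(A^{-1/2})$ as long as $s=O(A^{2/3})$. At $t_1$, therefore,

$$
s^2-N^2=2s-1-l^2=(2\alpha\mu+o(1))\,s .
$$

Consequently $D\equiv s-N$ satisfies $D(t_1)\ge\alpha$.

*Step 4: condensation.* Equations (3.3) give $N\dot N=-(\Gamma+3H)q^2+pw$. While $p<0$, this implies

$$
\dot D\ge\Gamma q^2/s\ge0,\qquad v^2=s+w\ge D .
$$

So $v$ cannot vanish, and

$$
l^2\le\frac{\sqrt s}{2\alpha}\,\frac{\dot D}D .
$$

On $[t_1,t_1+1]$ we have $\alpha\le D\le s\le CA$, and hence $\int l^2dt=O(\sqrt A\ln A)$. The inequality $N\le s$ also gives $l^2\le2s$.

Combining (3.3) and (4.5) yields the exact identity

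$$
\frac d{dt}\Big[a^3\Big(p-\frac l2\Big)\Big]=\frac{a^3}2(l^2+\Gamma l). \tag{4.6}
$$

By the Cauchy–Schwarz inequality, the right side integrates to $o(A)$. Thus $a^3p$ changes by $o(A)$, and $p\le-cA$ on the whole interval. The daughter condenses without stopping the inflaton.

On the second half of the interval, $s\ge cA$. Since $\int\Gamma q^2dt\le E(0)$, we find $\int q^2dt=O(A^{3/2})$ there. Now integrate

$$
\frac d{dt}(lw)=-2w^2-(\Gamma+3H)lw-l^2w+lp+2q^2 .
$$

With $|w|\le s$ and the bounds just obtained, this gives $\int w^2dt=o(A^2)$. So there is a time $t_2$ at which

$$
N=o(A),\qquad s\ge cA,\qquad p\le-cA .
$$

*Step 5: no return.* We use energies corrected by small cross terms, a standard device for indirectly damped systems [11]. Let $F=N^2+\frac\alpha2qw$, and consider the region

$$
p<0,\qquad s\ge s(t_2),\qquad F\le\delta^2p^2 .
$$

In it $N\le2\delta|p|\le4\delta A$. Choose $\delta$, independently of $A$, so that this implies $|w|\le v^2/4$. Then $v\ge c\sqrt A$ and $1.7\alpha v\le\Gamma\le2.3\alpha v$. From

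$$
\frac d{dt}(qw)=2vq^2-2vw^2-(\Gamma+3H)qw+pq
$$

we obtain $\dot F\le-\frac12\alpha vF+3N|p|$. On the boundary $F=\delta^2p^2$, it follows that

$$
\frac d{dt}\ln\frac F{p^2}\le-\frac{\alpha v}2+\frac6\delta+4\delta+6H<0 .
$$

Also $|\dot p|\le(2\delta+3H)|p|$, so $p$ cannot reach zero. The solution lies in the region at $t_2$, and it never leaves.

*Step 6: convergence.* Let $B=w(q-p/2v)$, so that

$$
\dot B=2vq^2-\frac{p^2}{2v}-\Big(2v-\frac1{2v}\Big)w^2-\Gamma qw-3HB+\frac{pqw}{2v^2}.
$$

The function $\mathcal L=E+\alpha B/4$ lies between $E/2$ and $2E$. Using $\dot E\le-\Gamma q^2$ and $|w|\le v^2/4$, we find for large $v$

$$
\dot{\mathcal L}\le-\frac\alpha{16}\Big(\frac{p^2}v+vN^2\Big)\le-\frac{c\,\mathcal L}v .
$$

Since $0<\dot s\le2\sqrt{\mathcal L}$, the quantity $\sqrt s+C\sqrt{\mathcal L}$ is non-increasing for a large enough $C$. Hence $s$ increases to a finite limit $v_\infty^2$, and $E$ decays exponentially. Together with (3.2), this proves Theorem 1. ∎

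### 4.3 Return along the valley

We prove Theorem 2. Now $A$ is fixed, and constants are independent of $\epsilon$. With $G=\zeta/A$, both cases satisfy $\epsilon\le\eta$ and $G^2\epsilon\le\eta^2$.

*Step 1: entering the valley.* The only non-smooth coefficient in (3.1) obeys

$$
|\Gamma(u)-\Gamma(u')|\le C|u-u'|/|u|^{1/2}.
$$

The solution of Theorem 1 crosses $u=0$ once, with nonzero speed, so $|u|^{-1/2}$ is integrable along it. Grönwall's inequality then gives continuous dependence on $\epsilon$, $\zeta$ and the lattice data over finite times. Along that solution $H\to0$.

Given $\delta>0$, we can therefore fix a time $T$, and in case (b) the neighborhood, with the following property. For all small $\epsilon$, the state at $T$ is within $\delta$ of the valley point and $H\le\delta$.

From here on $u,v,p,q$ denote spatial means, $w=u+v^2$ and $x=(p,q,w)$. The deviations $\tilde u,\tilde v$ from the means vanish in case (a). We measure them by

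$$
\mathcal E=\tfrac12\big\langle\dot{\tilde u}^2+\dot{\tilde v}^2+(\tilde u+2v\tilde v)^2+a^{-2}(|\nabla\tilde u|^2+|\nabla\tilde v|^2)\big\rangle .
$$

Up to terms quadratic in the deviations, the means obey (3.3), with $\Gamma=2\alpha\sqrt{v^2-w}$, and

$$
\dot H=-2H^2+\frac{G^2}6(2w^2+2\epsilon v^4-p^2-q^2). \tag{4.7}
$$

*Step 2: motion without oscillations.* We adapt the optimal truncation method of Neishtadt [12]. A rescaling is needed because the damping vanishes at the origin. Put $H=\eta vh$ and $\beta=\epsilon/\eta$, and seek

$$
x_*(v,h)=(\epsilon v^3P,\ \epsilon v^2Q,\ \epsilon v^4W).
$$

On this surface $d/dt=\eta v\mathcal D$, where $\mathcal D=\beta vQ\,\partial_v+\Theta\,\partial_h$ and

$$
\Theta=-2h^2-\beta hQ+\frac{G^2\epsilon}{6\eta^2}v^2\big[2+\epsilon(2v^4W^2-v^2P^2-Q^2)\big].
$$

Equations (3.3) become

$$
\begin{aligned}
P+2Q&=\eta v^2(\mathcal D+4\beta Q)W,\\
W&=-\eta(\mathcal D+3\beta Q+3h)P,\\
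2\alpha Q\sqrt{1-\epsilon v^2W}+2v^2W+2&=-\eta(\mathcal D+2\beta Q+3h)Q .
\end{aligned} \tag{4.8}
$$

These equations are regular at $v=0$. For $X=(P,Q,W)$ they take the form

$$
X=X_0+\eta\mathcal F[X],\qquad X_0=(2/\alpha,-1/\alpha,0).
$$

Here $\mathcal F$ is analytic in $(v,h,X)$ and affine in the first derivatives of $X$, with bounds uniform in $\epsilon$.

Iterate $X_{j+1}=X_0+\eta\mathcal F[X_j]$. Let $\|\cdot\|_j$ be the supremum norm on the complex neighborhood of radius $2-j/j_*$ of the rectangle $[0,2v_\infty]\times[0,h_1]$. The constant $h_1$ is chosen below. As long as the iterates stay within distance one of $X_0$, Cauchy's estimate gives

$$
\|X_{j+1}-X_j\|_{j+1}\le C\eta j_*\,\|X_j-X_{j-1}\|_j .
$$

Take $j_*=\lfloor1/(2C\eta)\rfloor$. The first difference is $O(\eta)$ and each later one is at most half the previous one, so the iterates do stay close. We use $X=X_{j_*-1}$. On the rectangle it equals $X_0+O(\eta)$, has bounded derivatives, and solves (4.8) with error $O(e^{-c/\eta})$.

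Let $\xi=x-x_*(v,h)$. For homogeneous fields with $h\le h_1$ and $|\xi|=O(\epsilon v^2)$, subtraction gives

$$
\dot\xi=\begin{pmatrix}-3H&0&-1\\0&-\Gamma-3H&-2v\\1&2v&0\end{pmatrix}\xi+O(\epsilon v|\xi|)+O(e^{-c/\eta}). \tag{4.9}
$$

The term $O(\epsilon v|\xi|)$ has three sources:

- The change in $\Gamma$ is $O(|\xi|/v)$, and it multiplies $q_*=O(\epsilon v^2)$.
- The change in $\dot v$ is $O(|\xi|)$, and it multiplies $\partial_vx_*=O(\epsilon v)$.
- The change in $\dot h$ is $O(|\xi|/v)$, and it multiplies $\partial_hx_*=O(\epsilon v^2)$.

*Step 3: emptying the heavy mode.* At $v=v_\infty$ and $H=\epsilon=0$, the linear system for $x$ is asymptotically stable by (3.4).

The same is true of each nonzero lattice mode at $a=1$. There $\mathcal E$ is positive definite and $\dot{\mathcal E}=-\Gamma\langle\dot{\tilde v}^2\rangle$. If $\dot{\tilde v}$ vanishes identically, the coupling $2v_\infty\ne0$ forces $\tilde u$ to be static as well, and then both vanish.

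These systems have strict quadratic Lyapunov functions, which survive small changes in the coefficients. For small $\delta$ and $\tau_0$, and $0\le t-T\le2\tau_0/\eta$, we obtain

$$
|x|\le C(\delta e^{-\gamma(t-T)}+\epsilon),\qquad \sqrt{\mathcal E}\le C\delta e^{-\gamma(t-T)} .
$$

The coefficients do remain close to their reference values. We have $|v-v_\infty|\le C(\delta+\tau_0)$ and $H\le\delta$, and in case (b) $\ln a\le\epsilon t$.

For $t-T\ge\tau_0/2\eta$, Eq. (4.7) gives $\dot H\le-2H^2+C\eta^2$. Hence $H\le C'\eta$ for $t-T\ge\tau_0/\eta$. Choose $h_1$ large enough that $h\le h_1$ at these times, and that $\Theta<-1$ at $h=h_1$.

Now apply the Lyapunov function to (4.9) on the second half of the interval. At $t_*=T+2\tau_0/\eta$ it gives

$$
Y\equiv|\xi|+\sqrt{\mathcal E}\le e^{-c/\eta}. \tag{4.10}
$$

*Step 4: the heavy mode stays empty.* Continue the solution as long as $Y\le\epsilon^2v^4$ and, in case (b), $av\le C_1$ for a large constant $C_1$. Then $h$ stays in $[0,h_1]$, and

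$$
-\frac{2\epsilon v^2}\alpha\le\dot v\le-\frac{\epsilon v^2}{2\alpha},\qquad\text{so}\qquad \frac c{1+\epsilon t}\le v\le\frac C{1+\epsilon t}. \tag{4.11}
$$

In case (b), Eq. (4.7) implies $d^2(a^2)/dt^2\le C\epsilon^3v^4a^2$. At $t_*$ we have $a=O(1)$ and $H=O(\epsilon)$. Integration gives $a^2\le C(1+\epsilon t)$, so the condition on $av$ never fails.

On the fixed lattice, the definition of $\mathcal E$ now gives $|\tilde v|\le C\sqrt{\mathcal E}/v$ and $|\tilde u|\le C\sqrt{\mathcal E}$. The linearized equations for the deviations imply

$$
\dot{\mathcal E}\le2q\langle\tilde v(\tilde u+2v\tilde v)\rangle-(2w+6\epsilon v^2)\langle\tilde v\dot{\tilde v}\rangle-\Gamma'(u)\,q\langle\tilde u\dot{\tilde v}\rangle\le C\epsilon v\,\mathcal E ,
$$

because $q,w=O(\epsilon v^2)$ and $\Gamma'=O(1/v)$. The remaining nonlinear terms, in the equations for both the means and the deviations, are $O(\mathcal E/v^2)=O(\epsilon vY)$.

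The symmetric part of the matrix in (4.9) is non-positive. In both cases, therefore,

$$
\dot Y\le C\epsilon vY+Ce^{-c/\eta}.
$$

By (4.10) and (4.11), this integrates to $Y\le C(1+t)^Ce^{-c/\eta}$. The growth is only polynomial. So the condition $Y\le\epsilon^2v^4$ holds until $t=e^{c'/\eta}$ for some $c'>0$.

Throughout this period $\rho_\phi\le Cv^4$ and $E\le C\epsilon v^4$. Equations (3.2) and (4.11) give (4.1), and evaluating it at the final time gives (4.2). ∎

In case (b), the same estimates give $E/\rho_{\rm tot}=O(\delta^2+\epsilon)$ from $T$ onward. This is the radiation domination claimed in Sec. 4.1.

### 4.4 Constraints on the parameters

We have not evaluated the thresholds in the theorems. The following are estimates of their size.

For slow expansion and $v\gg1$, Eq. (4.6) reduces to $\dot s+\alpha\sqrt s\simeq{\rm const}\sim A$. The fields stop at $v\sim A/\alpha$ after a time $A/\alpha^2$. The slope of the valley is negligible over this time if $\epsilon\ll\alpha^4/A^2$. For $f=M_{\rm pl}$, Hubble friction limits the excursion to $s\sim A$ up to logarithms, and the condition relaxes to $\epsilon\ll\alpha^2/A$. With $q_0=200$ and $\alpha=0.1$, these scales are $10^{-8}$ and $10^{-4}$. Capture on the first passage thus requires $b$ to be tuned.

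The late creep has a weaker requirement. For small $v$ in a radiation era,

$$
\ddot v+\Big(\frac3{2t}+2\alpha v\Big)\dot v+2\epsilon v^3\simeq0 .
$$

This has a solution $v=K/t$ when $\epsilon K^2-\alpha K+\frac14=0$, which requires $\epsilon\le\alpha^2$. The simulations of Ref. [3] had $\epsilon\simeq0.11$ and $\alpha^2\le0.0225$, so they lie outside this regime.

We inherit the assumptions of Ref. [3] on Pauli blocking and fermion backreaction. The ratio of the fermion mass to $m_\chi$ is constant along the valley, so the kinematic condition for decay is unchanged. We also apply the friction $\Gamma_\chi\dot\chi$ at all frequencies, as that model does. For the slow drift this extrapolates an on-shell width, and our results depend on it.

Finally, the equations omit the perturbative decay of $\phi$, whose rate is at most of order $\lambda m$. If the time $e^{c/\eta}$ exceeds the resulting lifetime, the remnant decays before it can dominate.

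### 4.5 Alternative initial conditions

A coherent seed requires some breaking of $\chi\to-\chi$ before preheating. Random seeds of zero mean instead form domain walls [7], which the theorems do not cover. Walls are absent if $\chi$ is a vector with many components. We now treat the limit of infinitely many components, with the same friction. This subsection is a leading-order calculation for $A\gg1$ and is not a proof.

In this limit $u$ is homogeneous, and $v^2$ is replaced by $\sigma=\int d^3k\,|v_k|^2$. For $H=\epsilon=0$,

$$
\ddot s=w=\sigma-s,\qquad \ddot v_k+\Gamma\dot v_k+(k^2+2w)v_k=0 .
$$

We take the state after condensation to have $\sigma\simeq s$, speed $\dot s=A_1\sim A$, and a white spectrum at small $k$. Put $s=r^2$ and $d\vartheta=dt/\Gamma$, with $\Gamma=2\alpha r$.

Modes with $k\gtrsim\Gamma$ decay quickly. The others are overdamped, as in phase ordering [13]:

$$
v_k\propto\exp\Big(-k^2\vartheta-2\int w\,d\vartheta\Big),\qquad r^2\propto\vartheta^{-3/2}\exp\Big(-4\int w\,d\vartheta\Big).
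$$

Differentiating the second relation gives $w=-r_\vartheta/2r-3/8\vartheta$. The inflaton equation gives $w=r_{\vartheta\vartheta}/2\alpha^2r$. With $z=\alpha^2\vartheta$, the backreaction problem is therefore linear:

$$
r_{zz}+r_z+\frac{3r}{4z}=0 .
$$

The solution that matches $s\simeq A_1t$ at early times is

$$
r=\frac{A_1}\alpha\,z\,e^{-z}\,{}_1F_1\!\left(\tfrac14;2;z\right). \tag{4.12}
$$

Every term of the hypergeometric series is positive, so $r$ has no zero at $z>0$. The gradient energy pulls the inflaton back, but the inflaton never recrosses the origin.

At large $z$, $r\sim(A/\alpha)z^{-3/4}$. While $r\gtrsim1$, the heavy mode is damped by an exponent of order $\int\Gamma dt\sim(A/\alpha)^2$. The later motion is slow compared with its frequency, so we neglect this mode.

The overdamped description ends when $\Gamma^2\vartheta=4r^2z\sim1$. This happens at $z\sim(A/\alpha)^4$, where $r\sim(\alpha/A)^2$. At that point

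$$
\frac{\rho_\phi}{\rho_{\rm tot}}\simeq\frac{r^4}{A^2}\sim\frac{\alpha^8}{A^{10}}\propto q_0^{-10}, \tag{4.13}
$$

compared with the resonance estimate $q_0^{-2}$. Neglecting the slope and the expansion requires $\epsilon\ll\alpha^4/A^2$ and $\zeta\ll\alpha^3/A^2$.

## 5 Conclusions and Outlook

The power law found in simulations of spillway preheating is not a limit of the model. Near $b=1$, the friction on the daughter captures the inflaton on its first passage and keeps removing energy after the resonance has ended. For admissible seeds we proved that the transfer is complete at $b=1$, and that the remnant is exponentially small as $b\to1$. For slow expansion, the latter result holds with inhomogeneous perturbations on any fixed lattice.

Several questions remain:

- Does capture occur for a single real daughter with random seeds? The domain walls may pull the inflaton back across the origin. Lattice simulations near $b=1$ could decide this.
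- Can capture happen on a later passage? That could relax the tuning toward $1-b\sim(y^2/8\pi)^2$.
- How does the drift change when the friction is computed with its frequency and temperature dependence?
- At $b=1$, the potential (2.2) has the form of a supersymmetric $F$-term. Can a symmetry of this kind protect the flatness of the valley?
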